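\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of the $n/2$ lower bound for sensitivity of graph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karpas showed that, for large $n$, every non-trivial property of $n$-vertex graphs has sensitivity at least $\lfloor n/2\rfloor$. We give a short elementary proof, which yields the bound $\lceil n/2\rceil$ for every $n\geq 2$.
\end{abstract}

\section{Introduction}

The \textit{sensitivity} $s(f)$ of a boolean function $f$ is the largest number of single-bit changes to one input that each alter the value of $f$. It goes back to work of Cook and Dwork \cite{CD} on parallel computation. Huang \cite{Huang} proved that $s(f)\geq\sqrt{\deg f}$, which settled the conjecture of Nisan and Szegedy \cite{NS} that sensitivity and block sensitivity are polynomially related.

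A recurring question is how much sensitivity is forced by symmetry. For \textit{graph properties}, Huang's inequality does not give the right order of growth: some non-trivial properties of $n$-vertex graphs can be decided with $O(n)$ queries \cite{BEL}, and so have degree $O(n)$. Tur\'an \cite{Turan} proved by a direct argument that $s(f)\geq\lfloor n/4\rfloor$, and proposed the following.

\begin{conjecture}[\cite{Turan}]\label{conj}
Every non-trivial property $f$ of $n$-vertex graphs satisfies $s(f)\geq n-1$.
\end{conjecture}

The property of having an isolated vertex attains this value. Wegener \cite{Wegener} confirmed the conjecture for monotone properties. For general properties, Sun \cite{Sun} raised the lower bound to $\frac{6}{17}n$, and Karpas \cite{Karpas} raised it to $\lfloor n/2\rfloor$ for sufficiently large $n$. We know of no better bound, and of no other proof of this one.

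We give a simpler proof of Karpas's theorem. It also removes the assumption that $n$ is large, and gains one when $n$ is odd.

\begin{theorem}\label{main}
For every $n\geq2$, every non-trivial property $f$ of $n$-vertex graphs satisfies $s(f)\geq\lceil n/2\rceil$.
\end{theorem}

Like the earlier proofs, ours starts from a minimal graph with the property. Karpas treats three cases, each with its own construction:
\begin{enumerate}
\item If no minimal graph has a leaf, he turns isolated vertices into partial copies of a vertex of least positive degree. Copying a vertex in this way is an older device; see \cite[Lemma 8]{Sun} and its adaptation in \cite{LS}.
\item If there are leaves but no isolated edges, he grows a near-copy of a smallest tree component on the isolated vertices.
\item If there are isolated edges, he shows by asymptotic estimates that the graph is nearly a perfect matching. He then links many of its edges into one tree, in two isomorphic ways.
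\end{enumerate}
Our Case 1 is his first case, with the algorithm and its analysis replaced by the choice of a maximal subgraph. The new part is our Case 2, which replaces both of his other cases. It borrows from his third case the idea of linking components and exchanging two vertices. We choose the links greedily and count the obstructions, so the components need not resemble one another, and their shapes and sizes play no role. No tree is copied, no structure lemma is needed, and there are no asymptotic estimates.

Section 2 fixes the terminology, Section 3 contains the proof, and Section 4 comments on the remaining gap. The proof uses no outside results.

\section{Preliminaries and Definitions}

\subsection{Standard definitions}

All graphs are simple and have vertex set $[n]$. We identify a graph with its edge set, so subgraphs keep all $n$ vertices. We write $uv$ for the pair $\{u,v\}$, and $H+uv$ and $H-uv$ for the results of adding and deleting it. A \textit{leaf} is a vertex of degree one.

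\begin{definition}
A \textit{graph property} is a function $f$ from graphs to $\{0,1\}$ that takes equal values on isomorphic graphs. It is \textit{non-trivial} if it is not constant.
\end{definition}

\begin{definition}
An edge or non-edge of $H$ is \textit{sensitive at $H$} if deleting or adding it, respectively, changes the value of $f$. The \textit{sensitivity} $s(f)$ is the maximum, over all $H$, of the number of pairs sensitive at $H$.
\end{definition}

\subsection{Further definitions and notation}

In this subsection $f$ is a non-trivial graph property that vanishes on the empty graph.

\begin{definition}
A graph $G$ is \textit{minimal} if $f(G)=1$ and $f$ vanishes on all proper subgraphs of $G$.
\end{definition}

Every graph on which $f$ equals $1$ contains a minimal graph. A minimal graph has at least one edge, and all its edges are sensitive at it.

\begin{definition}
For a graph $G$ with at least one edge, $\delta'(G)$ is the least positive degree in $G$. A \textit{tree component} of $G$ is a component that is a tree with at least one edge.
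\end{definition}

\begin{definition}
Two distinct vertices are \textit{twins} in $H$ if they have the same set of neighbours in $H$.
\end{definition}

\section{Proof of the main theorem}

Symmetry enters only through the following standard observation. Its special case for isolated twins underlies a lemma of Sun \cite{Sun} quoted in \cite[Lemma 3.1]{Karpas}.

\begin{lemma}\label{twins}
Let $f$ be a graph property, let $u,v$ be twins in $H$, and let $x$ be a third vertex. Then $f(H+xu)=f(H+xv)$.
\end{lemma}

\begin{proof}
Exchanging $u$ and $v$ maps $H+xu$ to $H+xv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=s(f)$. We must show that $2s\geq n$. Replacing $f$ by $1-f$ if necessary, assume that $f$ vanishes on the empty graph.

Choose a minimal graph $G$ with $\delta'(G)$ as small as possible and, subject to this, with as many isolated vertices as possible. Let $I$ be its set of isolated vertices and $i=|I|$. Let $m$ be its number of edges and $r$ its number of tree components. Then
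\begin{equation}\label{basic}
s\geq m \qquad\text{and}\qquad m+i+r\geq n.
\end{equation}
The first inequality holds because $G$ is minimal. The second holds because a tree has one more vertex than edges, while a component with a cycle has at least as many edges as vertices. If $i=0$, then $n\leq 2m\leq 2s$, so assume $i\geq1$.

\bigskip
\noindent\underline{\textbf{Case 1} ($r=0$)}
\medskip

Let $y$ be a vertex of degree $\delta'(G)$, let $x$ be one of its neighbours, and let $N$ be the set of its other neighbours. Form $U$ from $G$ by adding all edges between $N$ and $I$.

The vertices of $I$ have degree less than $\delta'(G)$ in $U$. By the choice of $G$, they are isolated in every minimal graph contained in $U$. Such a graph is therefore contained in $G$, and so equals $G$. Hence
\begin{equation}\label{unique}
\text{every subgraph of $U$ on which $f$ equals $1$ contains $G$.}
\end{equation}

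Let $H$ be an inclusion-maximal subgraph of $U$ with $f(H)=1$. Let $p$ be the number of vertices of $I$ that are not joined in $H$ to all of $N$. The edges of $G$ are sensitive at $H$ by \eqref{unique}, and the pairs in $U\setminus H$ are sensitive at $H$ by maximality. Thus $s\geq m+p$.

In $H-xy$, the other $i-p$ vertices of $I$ are twins of $y$. Since $f(H-xy)=0$ and $f(H)=1$, Lemma \ref{twins} shows that joining $x$ to $y$ or to any of these twins changes the value of $f$. Thus $s\geq i-p+1$. Adding the two bounds and using \eqref{basic} gives $2s\geq m+i+1>n$.

\bigskip
\noindent\underline{\textbf{Case 2} ($r\geq1$)}
\medskip

Now $\delta'(G)=1$. Number the tree components $1,\dots,r$. In the $\ell$th one, fix a leaf $y_\ell$ and its neighbour $x_\ell$. Write $y=y_1$.

We detach $y$, and try to create many vertices at which reattaching it restores the property. Start with $H=G-x_1y$ and $A=\{1\}$. A \textit{move} picks $a\in A$ and $\ell\in[r]\setminus A$, adds the edge $x_ay_\ell$ to $H$, and adds $\ell$ to $A$. Make moves for as long as this is possible while preserving the condition
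\begin{equation}\label{invariant}
f(H+x_jy)=1\quad\text{for all } j\in A,
\end{equation}
which holds at the start. From now on $H$ and $A$ denote the final graph and set. Put $k=|A|$, and $G_j=H+x_jy$ for $j\in A$.

Each move joins two different trees, so the components of $G_j$ that contain cycles are exactly those of $G$. The vertices of $I\cup\{y\}$ are isolated in $H$, and the trees with index outside $A$ are untouched.

\begin{claim}\label{zero}
For $j\in A$, the function $f$ vanishes on every subgraph of $G_j$ with more than $i$ isolated vertices.
\end{claim}

\begin{proof}
Otherwise $G_j$ contains a minimal graph $G'$ with more than $i$ isolated vertices. By the choice of $G$, the graph $G'$ has no leaf, so it uses no edge from a tree component of $G_j$. Hence it lies within the components of $G$ that contain cycles. As $r\geq1$, it is a proper subgraph of $G$, contrary to the minimality of $G$.
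\end{proof}

In particular $f(H)=0$. By \eqref{invariant} and Lemma \ref{twins}, every pair $x_jw$ with $j\in A$ and $w\in I\cup\{y\}$ is sensitive at $H$. Therefore
\begin{equation}\label{zeroside}
s\geq k(i+1).
\end{equation}

\begin{claim}\label{stuck}
For some $j\in A$, at least $r-k$ non-edges are sensitive at $G_j$.
\end{claim}

\begin{proof}
Let $a\in A$ and $\ell\in[r]\setminus A$. The corresponding move would violate \eqref{invariant}, so
\[
f(H+x_ay_\ell+x_jy)=0\quad\text{for some } j\in A\cup\{\ell\}.
\]
If $j\in A$, this says that the non-edge $x_ay_\ell$ is sensitive at $G_j$. If $j=\ell$, note that $y_\ell$ and $y$ are twins in $H+x_\ell y$. Lemma \ref{twins} gives
\[
0=f(H+x_\ell y+x_ay_\ell)=f(H+x_\ell y+x_ay)=f(G_a+x_\ell y),
\]
so the non-edge $x_\ell y$ is sensitive at $G_a$.

In both cases we obtain one of the $k$ graphs $G_j$ together with a sensitive non-edge. From this graph and non-edge we can read off $(a,\ell)$. There are $k(r-k)$ choices of $(a,\ell)$, so one of the $k$ graphs receives at least $r-k$ distinct non-edges.
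\end{proof}

Fix $j$ as in Claim \ref{stuck}. It remains to count the sensitive edges of $G_j$ as well.

If $k=1$, then $G_j=G$ and all $m$ edges are sensitive, so $s\geq m+r-1$. Adding \eqref{zeroside} gives $2s\geq m+r+i\geq n$.

If $k\geq2$, consider the edge $x_jy$ and the $r-k$ edges $x_\ell y_\ell$ with $\ell\notin A$. Deleting any one of them from $G_j$ isolates a vertex outside $I$, so all are sensitive by Claim \ref{zero}. Hence $s\geq 2(r-k)+1$. Adding \eqref{zeroside}, and using $k\geq2$ and $i\geq1$, we get
\[
2s\;\geq\;2r+1+k(i-1)\;\geq\;2r+2i-1.
\]
As $s$ is an integer, $s\geq r+i$. Together with \eqref{basic}, this gives $2s\geq m+r+i\geq n$.
\end{proof}

\section{Concluding Remarks}

To our knowledge, Conjecture \ref{conj} is still open. Each branch of the proof finds two graphs whose numbers of sensitive pairs add up to at least $n$, and this is the source of the factor $\frac12$. In Case 1 the two counts are $m+p$ and $i-p+1$, and nothing in the argument prevents them from being nearly equal. A natural next step is to control $p$, or to use several edges at $y$ at once, in order to prove $s(f)\geq(\frac12+\varepsilon)n$ for some fixed $\varepsilon>0$ and all large $n$.

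\end{document}
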